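\documentclass[11pt]{amsart}
\usepackage[left=3.4cm,right=3.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\nir}{nir}

\title[Refined enumeration of noncrossing chains: a short proof]
      {A short proof of the refined enumeration of noncrossing chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15, 05A18, 20F55.}
\keywords{noncrossing partitions, Fuss-Catalan numbers, Laplacian}

\begin{document}

\begin{abstract}
Josuat-Vergès showed that the maximal chains of noncrossing partitions of a finite Coxeter group,
with a weight $q$ on each step that is not an interval refinement, are counted by a product over the degrees.
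We give a short and case-free proof. Besides classical properties of reflection groups, it uses only the
expansion of a determinant in principal minors and Euler's relation. We also compute the contribution of
each orbit of chains.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite irreducible Coxeter group $W$, with rank $n$, Coxeter number $h$ and degrees $d_1,\dots,d_n$.
By work of Deligne \cite{deligne} and Chapoton \cite{chapoton}, its lattice of noncrossing partitions has
$n!\,h^n/|W|$ maximal chains. Josuat-Vergès \cite[Proposition~3.6]{josuat} gave a weight $q$ to certain
cover relations, and proved that the total weight of the chains is
\begin{equation} \label{main}
  \frac{n!}{|W|} \prod_{i=1}^n \big( d_i + q(h-d_i) \big).
\end{equation}

His proof has two steps. The first is a recursion over maximal parabolic subgroups, which extends that of
Deligne and Reading \cite{deligne,reading}. It relies on the theory of sortable elements \cite{reading2} and on
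a property of Coxeter elements that is checked type by type. The second step compares this recursion with the one of
Fomin and Reading \cite{fomin} for the generalized cluster complex, and then quotes the product formula for
Fuss-Catalan numbers.

The main difficulty lies in this last formula, which for a long time was known only through the classification.
Chapuy and Douvropoulos \cite{chapuy} solved the recursion uniformly at $q=1$ by means of their $W$-Laplacian, and
left the Fuss-Catalan case open. Uniform proofs of the product formula were then given by Galashin, Lam, Trinh and
Williams \cite{galashin}, using traces on Hecke algebras, and by Douvropoulos and Josuat-Vergès \cite{cataland},
who obtain it together with its refinement by parabolic type from a family of combinatorial recursions and their
algebraic counterparts. See also \cite{refined} for an extension of \eqref{main} that rests on this refinement.

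The purpose of this article is to prove \eqref{main} without any of these results. In Section~\ref{secncc}
we derive the recursion from two short lemmas, whose ideas come from \cite{kostant,steinberg} and \cite{biane}.

In Section~\ref{secsolve}, which contains our main contribution, we show directly that the product satisfies the
recursion. We prove one identity for each $w\in W$, about the Laplacian restricted to the fixed space of $w$. We
average it over $W$ with two different weights, and subtract. The Laplacian and its expansion in minors are taken
from \cite{chapuy}, and parabolic expansions of products of Fuss-Catalan type are the subject of \cite{cataland};
these are the closest earlier works. The gain is that nothing else has to be enumerated on the way: there are no
multichains, clusters or Kreweras numbers, and no characters. The degrees enter only through the Shephard--Todd formula.

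Finally, Section~\ref{secclass} shows that the same two lemmas give the generating function of the noncrossing
chains in one $W$-orbit, which is the second topic of \cite{josuat}. That section is not needed for \eqref{main}.

\section{Definitions}

From now on, $W$ may be reducible. It acts on a Euclidean space $V$ of dimension $n$, spanned by its root
system $\Phi$. We normalize the roots by $\langle\alpha,\alpha\rangle=2$, so that the reflections are the maps
$t_\alpha(v)=v-\langle v,\alpha\rangle\alpha$. They form a set $T$. We fix positive roots $\Phi^+$, with simple
roots $\alpha_1,\dots,\alpha_n$ and simple reflections $S=\{s_1,\dots,s_n\}$. The subgroup generated by
$J\subseteq S$ is $W_J$, and $W_{(i)}=W_{S\setminus\{s_i\}}$. The fixed space of $W_{(i)}$ is a line $L_i$.
We write $h_i$ for the Coxeter number of the irreducible factor of $W$ that contains $s_i$.

Let $\mathcal{P}(W)$ be the lattice of intersections of reflecting hyperplanes, ordered by reverse inclusion.
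The pointwise stabilizer $W_\pi$ of $\pi\in\mathcal{P}(W)$ is a reflection group on $\pi^\perp$ with roots
$\Phi\cap\pi^\perp$. We give it the positive roots $\Phi^+\cap\pi^\perp$, which determine its simple roots.

\begin{defi}
For $\tau,\pi\in\mathcal{P}(W)$, we call $\tau$ an {\it interval refinement} of $\pi$, and write
$\tau\sqsubseteq\pi$, when each simple root of $W_\tau$ is a simple root of $W_\pi$.
\end{defi}

Thus the lines $L\sqsubseteq\{0\}$ are $L_1,\dots,L_n$. We identify $\mathcal{P}(W_\pi)$ with the set of
$\tau\in\mathcal{P}(W)$ containing $\pi$. This changes neither the groups $W_\tau$ nor the relation $\sqsubseteq$.

A {\it standard Coxeter element} is a product of all the simple reflections, each taken once, in some order.
We fix one, and number $S$ so that it is $c=s_1\cdots s_n$.

\begin{defi}
The {\it noncrossing partitions} are the subspaces $\fix(w)=\ker(w-1)$, where $w$ is below $c$ in the absolute order.
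They form a subposet of $\mathcal{P}(W)$, whose set of maximal chains is denoted $\mathcal{M}^{NC}(W,c)$.
\end{defi}

The map $\fix$ is an isomorphism from the interval $[1,c]$ of the absolute order onto this subposet
(see \cite{brady} and \cite[Section~2.4]{armstrong}). So the chains $(\pi_0,\dots,\pi_n)\in\mathcal{M}^{NC}(W,c)$
correspond bijectively to the factorizations $c=t_1\cdots t_n$ into reflections, through
$\pi_j=\fix(t_1\cdots t_j)$.

We use three classical facts, all of which have case-free proofs.

\begin{enumerate}
\item[(A)] The reflecting hyperplanes cut $V$ into relatively open cones, called {\it faces}. All the points of a face
$F$ have the same stabilizer $W_F$. Each orbit of faces contains exactly one face of the closed fundamental chamber.
The latter faces are indexed by the subsets $J\subseteq S$; the one indexed by $J$ has dimension $n-|J|$, stabilizer
$W_J$, and an orbit of size $|W|/|W_J|$. See \cite[Sections~1.12 and 1.15]{humphreys}.
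\item[(B)] We have $\fix(c)=\{0\}$. If $W$ is irreducible, then $c$ has order $h$ and $|\Phi|=nh$.
See \cite[Sections~3.16 and 3.18]{humphreys}.
\item[(C)] The Shephard--Todd formula, proved uniformly in \cite{solomon}:
\[
  \sum_{w\in W} y^{\dim\fix(w)} = \prod_{i=1}^n (y+d_i-1).
\]
\end{enumerate}

The following observation is also well known.

\begin{lemm} \label{parity}
Let $w\in W$ and $t\in T$. Exactly one of $\fix(w)$ and $\fix(wt)$ is contained in $\fix(t)$, and it has
codimension $1$ in the other.
\end{lemm}

\begin{proof}
The two spaces have the same intersection with the hyperplane $\fix(t)$. Their dimensions have different parities,
since $\det(u)=(-1)^{n-\dim\fix(u)}$ for any orthogonal map $u$.
\end{proof}

\section{Chains of noncrossing partitions}
\label{secncc}

\begin{defi}
If $\Pi=(\pi_0,\dots,\pi_n)\in\mathcal{M}^{NC}(W,c)$, we write $\nir(\Pi)$ for the number of indices $j$ with
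$\pi_{j-1}\not\sqsubseteq\pi_j$, and we set
\[
  M(W,q) = \sum_{\Pi\in\mathcal{M}^{NC}(W,c)} q^{\nir(\Pi)}.
\]
\end{defi}

We will sort the chains according to their {\it coatom} $\pi_{n-1}$. The coatoms are the spaces $\fix(ct)$ for
$t\in T$. They are distinct, and they are lines by Lemma~\ref{parity}. Put $\theta_i=s_n\cdots s_{i+1}(\alpha_i)$. Then
\begin{equation} \label{theta}
  c\,t_{\theta_i} = s_1\cdots s_{i-1}s_{i+1}\cdots s_n, \qquad \fix(c\,t_{\theta_i})=L_i,
\end{equation}
so that $L_1,\dots,L_n$ are among the coatoms. The first assertion of the next lemma goes back to Kostant and
Steinberg \cite{kostant,steinberg}.

\begin{lemm} \label{orbits}
As $(i,k)$ ranges over $1\leq i\leq n$ and $0\leq k<h_i$, the vector $c^k(\theta_i)$ runs once through $\Phi$,
and the line $c^k(L_i)$ runs twice through the coatoms.
\end{lemm}

\begin{proof}
For the first assertion we may assume that $W$ is irreducible. The sum of a $c$-orbit of roots is fixed by $c$, so it
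is zero. The orbit therefore has roots of both signs, and contains a positive root $\beta$ such that $c(\beta)$ is
negative. Apply $s_n,s_{n-1},\dots$ to $\beta$ in turn. If the sign first changes at $s_i$, then
$s_{i+1}\cdots s_n(\beta)=\alpha_i$, that is, $\beta=\theta_i$. So the $nh$ vectors $c^k(\theta_i)$ exhaust $\Phi$,
and they are distinct because $|\Phi|=nh$.

The map $\beta\mapsto\fix(ct_\beta)$ is two-to-one from $\Phi$ onto the coatoms, and commutes with $c$.
With \eqref{theta}, this gives the second assertion.
\end{proof}

The next lemma is deduced in \cite{josuat} from the theory of sortable elements. We prove it by conjugating by the
first letter of $c$, a device used for the same purpose in \cite[Proposition~3.1]{biane}.

\begin{lemm} \label{standard}
Let $t\in T$ and $L=\fix(ct)$. Then $ct$ is a standard Coxeter element of $W_L$.
\end{lemm}

\begin{proof}
This holds for $t=t_{\theta_i}$ by \eqref{theta}. Let $s=s_1$. We show that if it holds for $(c,t)$, then it holds
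for $(scs,sts)$, where $scs=s_2\cdots s_ns_1$ is again standard. After $n$ such moves we reach $(c,c^{-1}tc)$, so by
Lemma~\ref{orbits} this suffices.

Write $L=\mathbb{R}v$ and $w=ct=r_1\cdots r_{n-1}$, where the $r_j$ are the simple reflections of $W_L$. We must
show that $sws$ is a standard Coxeter element of $W_{s(L)}$. If $\langle\alpha_1,v\rangle\neq0$, then $\alpha_1$ is
not a root of $W_L$. So $s$ maps the positive roots of $W_L$ onto those of $W_{s(L)}$, hence simple roots to simple
roots, and we are done.

Suppose that $\langle\alpha_1,v\rangle=0$. Then $s(L)=L$, and $s$ is one of the $r_j$ since it is simple in $W$. Take
$\omega\in L_1$ with $\langle\omega,\alpha_1\rangle=1$, so that $c(\omega)=\omega-\alpha_1$. As
$t(v)=c^{-1}(v)\neq v$, the vector $v-c^{-1}(v)$ spans $\fix(t)^\perp$, and
\[
  \langle\omega,v-c^{-1}(v)\rangle=\langle\omega-c(\omega),v\rangle=\langle\alpha_1,v\rangle=0.
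\]
Hence $t$ fixes $\omega$, and $\langle w^{-1}(\alpha_1),\omega\rangle=\langle\alpha_1,c(\omega)\rangle=-1$.
So the root $w^{-1}(\alpha_1)$ is negative. By the exchange condition in $W_L$, we have
$w=s\,r_1\cdots r_{j-1}r_{j+1}\cdots r_{n-1}$ for some $j$. Here $r_j=s$, for otherwise this product would involve only
$n-2$ distinct reflections and would fix a plane. Thus $sws=r_1\cdots r_{j-1}r_{j+1}\cdots r_{n-1}\,r_j$, as required.
\end{proof}

\begin{prop} \label{recursion}
The polynomial $M(W,q)$ depends only on the Coxeter type of $W$. It equals $1$ if $n=0$, and otherwise
\begin{equation} \label{recM}
  M(W,q)=\sum_{i=1}^n \Big(1-q+\frac{qh_i}{2}\Big) M(W_{(i)},q).
\end{equation}
\end{prop}

\begin{proof}
We use induction on $n$. Let $L=\fix(ct)$. If $ct=t_1\cdots t_{n-1}$, then the intersection of the hyperplanes
$\fix(t_j)$ is nonzero and contained in $L$, so all the $t_j$ lie in $W_L$. Deleting $\pi_n$ therefore identifies the
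chains having coatom $L$ with $\mathcal{M}^{NC}(W_L,ct)$. By Lemma~\ref{standard}, the latter have total weight
$M(W_L,q)$. The deleted step has weight $1$ if $L$ is one of the $L_i$, and $q$ otherwise. Hence
\[
  M(W,q)=(1-q)\sum_{i=1}^n M(W_{(i)},q)+q\sum_{L \text{ coatom}} M(W_L,q).
\]
The group $W_{c^k(L_i)}$ is conjugate to $W_{(i)}$, so by Lemma~\ref{orbits} the last sum equals
$\sum_i \frac{h_i}{2}M(W_{(i)},q)$. This gives \eqref{recM}, whose right-hand side depends only on the type of $W$.
\end{proof}

\section{Solution of the recursion}
\label{secsolve}

Following \cite{chapuy}, the {\it Laplacian} of $W$ is the operator on $V$ given by
\[
  \Delta_W(v)=\sum_{\alpha\in\Phi^+}\langle v,\alpha\rangle\,\alpha.
\]
It is symmetric and commutes with $W$, so it preserves each space $\fix(w)$. If $W$ is irreducible, it is therefore a
scalar, and this scalar is $h$ because the trace is $2|\Phi^+|=nh$.

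\begin{defi}
Let $m$ be an indeterminate. For $w\in W$, let $N(w)$ be the number of reflecting hyperplanes containing $\fix(w)$, and let
\[
  D_W(w,z)=\det\big( (z+m\Delta_W)|_{\fix(w)} \big).
\]
We consider the two averages
\[
  P(W,z)=\frac1{|W|}\sum_{w\in W} D_W(w,z), \qquad Q(W,z)=\frac1{|W|}\sum_{w\in W} N(w)\,D_W(w,z).
\]
\end{defi}

A determinant on the zero space is $1$. Each group acts on the span of its own roots, so for a face $F$ and $w\in W_F$,
the determinant $D_{W_F}(w,z)$ is taken on $\fix(w)\cap F^\perp$.

We will see that $P(W,1)$ is the Fuss-Catalan product. Our aim is to show that it satisfies the recursion of Fomin and
Reading \cite[Proposition~8.3]{fomin}:

\begin{prop} \label{recP}
For any $W$, we have
\[
  n\,P(W,1)=\sum_{i=1}^n \frac{mh_i+2}{2}\,P(W_{(i)},1).
\]
\end{prop}

This takes two lemmas. The first evaluates the averages, and the second relates $z=1$ to $z=-1$.

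\begin{lemm} \label{averages}
If $W$ is irreducible, then
\begin{equation} \label{PQ}
  P(W,z)=\frac1{|W|}\prod_{i=1}^n (z+mh+d_i-1), \qquad Q(W,z)=\frac{nh}{2(z+mh+1)}\,P(W,z).
\end{equation}
In general, $P$ is multiplicative over direct products, and
\begin{equation} \label{rank}
  2m\,Q(W,-1)=n\,P(W,-1).
\end{equation}
\end{lemm}

\begin{proof}
If $W$ is irreducible, then $D_W(w,z)=y^{\dim\fix(w)}$ with $y=z+mh$, and the formula for $P$ is (C). Fix $t\in T$ and
split $W$ into pairs $\{w,wt\}$. By Lemma~\ref{parity}, the elements with $\fix(w)\subseteq\fix(t)$ contribute the
fraction $\frac1{1+y}$ of $\sum_w y^{\dim\fix(w)}$. Summing over the $nh/2$ reflections gives the formula for $Q$.
At $z=-1$ the number $h$ cancels, and we get \eqref{rank}.

In a product $W'\times W''$, the determinants multiply and the numbers $N$ add. So $P=P'P''$ and $Q=Q'P''+P'Q''$, with
the obvious notation, and \eqref{rank} extends to all $W$.
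\end{proof}

\begin{lemm} \label{key}
For each $w\in W$, we have
\[
  D_W(w,1)=\sum_{F\subseteq\fix(w)} D_{W_F}(w,-1),
\]
where the sum is over faces.
\end{lemm}

\begin{proof}
Let $X=\fix(w)$, and let $\bar\alpha$ be the orthogonal projection of a root $\alpha$ on $X$. For $B\subseteq\Phi^+$, let
$G(B)$ be the Gram determinant of the family $(\bar\alpha)_{\alpha\in B}$.

Let $F\subseteq X$ be a face, and extend $\Delta_{W_F}$ by zero on the span of $F$. Since $w\in W_F$, this operator
preserves $X$. Its restriction to $X$ is thus $v\mapsto\sum\langle v,\bar\alpha\rangle\bar\alpha$, summed over
$\alpha\in\Phi^+\cap F^\perp$. In an orthonormal basis of $X$ this is $RR^{\mathsf T}$, where the columns of $R$ are these
vectors $\bar\alpha$. Expanding $\det(1+xRR^{\mathsf T})=\det(1+xR^{\mathsf T}R)$ in principal minors, we get
\begin{equation} \label{minors}
  \det\big( (1+x\Delta_{W_F})|_X \big)=\sum_{B\subseteq\Phi^+\cap F^\perp} x^{|B|}\,G(B).
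\end{equation}
At $x=-m$, the left-hand side is $(-1)^{\dim X-\dim F}D_{W_F}(w,-1)$. Therefore
\[
  \sum_{F\subseteq X} D_{W_F}(w,-1)=\sum_{B\subseteq\Phi^+}(-m)^{|B|}\,G(B)\sum_{F\subseteq X\cap B^\perp}(-1)^{\dim X-\dim F}.
\]
The subspace $Y=X\cap B^\perp$ is a union of faces by (A), so Euler's relation for its unit sphere gives
$\sum_{F\subseteq Y}(-1)^{\dim F}=(-1)^{\dim Y}$. If $G(B)\neq0$, then $\dim Y=\dim X-|B|$, and the inner sum is
$(-1)^{|B|}$. What remains is $\sum_B m^{|B|}G(B)$, which equals $D_W(w,1)$ by \eqref{minors} with $F=\{0\}$ and $x=m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{recP}]
The condition $F\subseteq\fix(w)$ means that $w\in W_F$. When it holds, $N(w)$ is the same in $W_F$ as in $W$, because a
hyperplane containing $\fix(w)$ contains $F$. We average Lemma~\ref{key} over $W$, first with weight $1$ and then with
weight $N(w)$, and we group the faces into orbits by (A). This gives
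\begin{align}
  P(W,1) &= \sum_{J\subseteq S} P(W_J,-1), \label{sumP} \\
  2m\,Q(W,1) &= \sum_{J\subseteq S} 2m\,Q(W_J,-1) = \sum_{J\subseteq S} |J|\,P(W_J,-1), \label{sumQ}
\end{align}
where the last equality is \eqref{rank}. Now apply \eqref{sumP} to each $W_{(i)}$. A subset $J$ avoids $n-|J|$ of the
$s_i$, so
\[
  \sum_{i=1}^n P(W_{(i)},1)=\sum_{J\subseteq S}(n-|J|)\,P(W_J,-1)=n\,P(W,1)-2m\,Q(W,1).
\]
If $W$ is irreducible, the right-hand side is $\frac{2n}{mh+2}P(W,1)$ by \eqref{PQ}, as desired. In general, since $P$ is
multiplicative, it follows that an irreducible factor of rank $r$ contributes $r\,P(W,1)$ to the sum in the proposition.
\end{proof}

\begin{theo} \label{maintheo}
If $W$ is irreducible, then for every standard Coxeter element we have
\[
  M(W,q)=\frac{n!}{|W|}\prod_{i=1}^n\big(d_i+q(h-d_i)\big).
\]
The same holds for reducible $W$, if each degree is paired with the Coxeter number of its own irreducible factor.
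\end{theo}

\begin{proof}
Set $m=\frac q{1-q}$, so that $(1-q)\frac{mh_i+2}{2}=1-q+\frac{qh_i}{2}$. By Proposition~\ref{recP}, the quantity
$n!\,(1-q)^nP(W,1)$ satisfies the recursion \eqref{recM}. It is $1$ in rank $0$, so it equals $M(W,q)$. We conclude by
Lemma~\ref{averages}, since $(1-q)(mh+d_i)=d_i+q(h-d_i)$.
\end{proof}

\begin{rema}
By \eqref{PQ}, $P(W,1)$ and $P(W,-1)$ are the products known as the Fuss-Catalan and positive Fuss-Catalan numbers, and
\eqref{sumP} is the familiar relation between them (see \cite{fomin}). Lemma~\ref{key} says that this relation holds one
group element at a time, which is what allows us to insert the weight $N(w)$. In type $A_2$, for instance,
\eqref{sumP} and \eqref{sumQ} read
\[
  \tfrac12(3m+2)(m+1)=1+2m+\tfrac12m(3m+1), \qquad 3m(m+1)=2m+m(3m+1).
\]
\end{rema}

\section{Equivalence classes and the hook formula}
\label{secclass}

\begin{defi}
Let $\Pi=(\pi_0,\dots,\pi_n)$ be a maximal chain of $\mathcal{P}(W)$, and $\stab(\Pi)$ its stabilizer in $W$. We write
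$M([\Pi],q)$ for the sum of $q^{\nir(\Omega)}$ over the chains $\Omega\in\mathcal{M}^{NC}(W,c)$ in the $W$-orbit of $\Pi$.
We write $\eta_j$ for the Coxeter number of the unique irreducible factor of $W_{\pi_j}$ that is not contained in
$W_{\pi_{j-1}}$. It depends only on the orbit of $\Pi$.
\end{defi}

\begin{prop} \label{classes}
We have
\[
  M([\Pi],q)=\frac1{|\stab(\Pi)|}\prod_{j=1}^n\big(2+q(\eta_j-2)\big).
\]
\end{prop}

\begin{proof}
We show by induction on $n$ that the product equals $\sum_w q^{\nir(w(\Pi))}$, summed over the $w\in W$ such that $w(\Pi)$
is noncrossing. Let $L=\pi_{n-1}$. Let $e$ be the index of $W_L$ in the setwise stabilizer of $L$, and $k$ the number of
lines $L_i$ in the orbit of $L$. By (A), the pair $(e,k)$ is $(2,1)$ if the two rays of $L$ are in the same orbit, and
$(1,2)$ otherwise. So $ek=2$.

By Lemma~\ref{orbits}, the orbit of $L$ contains $k\eta_n/2$ coatoms. For each such coatom $L'$, the elements $w$ with
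$w(L)=L'$ form $e$ cosets $W_{L'}u$. By Lemma~\ref{standard} and the induction hypothesis, each coset contributes
$\prod_{j<n}(2+q(\eta_j-2))$, multiplied by $q$ unless $L'$ is one of the $L_i$. The remaining factor is thus
$ek(1-q+q\eta_n/2)=2+q(\eta_n-2)$.
\end{proof}

In type $A_n$, the orbits of chains are indexed by the set $\mathcal{A}_n$ of André trees on $n$ vertices (see
\cite{stanley} and \cite[Section~5]{josuat}). A vertex $v$ with hook length $h_v$ stands for a step that creates a block of
size $\eta_j=h_v+1$. The stabilizer is generated by disjoint transpositions, one for each leaf. Summing
Proposition~\ref{classes} over the orbits, we find the hook formula of \cite{josuat}, which is equivalent to the extension by
Du and Liu \cite{du} of a formula of Postnikov \cite{postnikov}:
\[
  \prod_{i=1}^{n-1}\big(i+1+q(n-i)\big)=\sum_{A\in\mathcal{A}_n}\ \prod_{\substack{v\in A\\ h_v\neq1}}\big(2+q(h_v-1)\big).
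\]

\begin{rema}
In \cite[Proposition~4.4]{josuat}, the product of Proposition~\ref{classes} appears with the constant
$\frac12\prod_{j\geq2}g_j/\eta_j$ in place of $1/|\stab(\Pi)|$, for certain integers $g_j$. That constant needs a correction
in type $D_5$. Take the chain of standard parabolic subgroups
$1\subset\mathfrak{S}_2\subset\mathfrak{S}_3\subset\mathfrak{S}_4\subset D_4\subset D_5$. Its stabilizer has order $4$, being
generated by the transposition $(1,2)$ and the sign change of the first four coordinates. But
$(\eta_2,\dots,\eta_5)=(3,4,6,8)$ and $(g_2,\dots,g_5)=(3,4,3,4)$, which gives the constant $\frac18$. The reason is that
$c^4$ normalizes $D_4$ but exchanges two conjugacy classes of its parabolic subgroups of type $A_3$. This has no effect on
\eqref{main} or on the hook formula above.
\end{rema}

\end{document}
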